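# A short proof of Tibăr's numerical criterion for equisingularity at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibăr proved that a polynomial family of hypersurfaces in $\mathbb C^n$, whose singular points stay bounded, is $t$-equisingular at infinity if and only if its global polar invariants $\gamma^*$ are constant. We give a new proof. Both conditions say that the closure of the graph of the Gauss map has no divisor at infinity inside the special fibre. One equivalence comes from the identity $dF=0$, and the other from a dimension count. The proof uses no stratification theory and no induction on hyperplane sections.

## 1. Introduction

Let $F(t,x)$ be a polynomial on $\mathbb C\times\mathbb C^n$. Write $F_t=\partial F/\partial t$ and $F_j=\partial F/\partial x_j$, and put
$$X=\{F=0\},\qquad X_\tau=\{x: F(\tau,x)=0\},\qquad X^\circ=X\setminus\{F_1=\dots=F_n=0\}.$$
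As in [T], each hypersurface is taken with its equation, so $X\setminus X^\circ$ is the set of singular points of the fibres. Fix $c\in\mathbb C$. Our only assumption is Tibăr's:

**(H)** There are an open disc $D$ centred at $c$ and a compact set $K\subset\mathbb C^n$ such that $\operatorname{Sing}X_\tau\subset K$ for all $\tau\in D$.

Let $Q=\mathbb P^n\times\check{\mathbb P}^{n-1}$, where the second factor is the space of hyperplane directions in $\mathbb C^n$. We use homogeneous coordinates $[z_0:\dots:z_n]$ and $[\xi_1:\dots:\xi_n]$, with $x_j=z_j/z_0$. Let $N\subset\mathbb C\times Q$ be the closure of the graph of the Gauss map
$$X^\circ\to\check{\mathbb P}^{n-1},\qquad (t,x)\mapsto[F_1:\dots:F_n],$$
and put
$$N_\infty=N\cap\{z_0=0\},\qquad N_\tau=N\cap\{t=\tau\},\qquad B_\tau=N_\infty\cap N_\tau .$$
These sets do not depend on the choice of affine coordinates on $\mathbb C^n$.

**Theorem.** *Under* (H), *the following are equivalent.*

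- (a) *The family is $t$-equisingular at infinity at $c$, with respect to the projective compactification.*
- (b) *The sequence $\gamma^*(X_\tau)=(\gamma^{n-1}(X_\tau),\dots,\gamma^0(X_\tau))$ is constant for $\tau$ near $c$.*
- (c) $\dim B_c\le n-2$.

Conditions (a) and (b) are recalled in §2. The total space $X$ may be singular or reducible, and the degree of $X_\tau$ is not assumed constant.

### Previous work

The equivalence (a)⇔(b) is the main theorem of Tibăr [T, Theorem 1.1]; see [T2] for the surrounding theory. His proof takes Whitney stratifications at infinity and uses the theorem that they satisfy Thom's condition (Briançon–Maisonobe–Merle [BMM]). It then follows the non-equisingular locus through successive hyperplane sections until that locus is finite. The finite case is settled with a relative conormal space and the polar curve theorem. The degree $\gamma^0$ needs a separate argument.

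Jelonek and Tibăr [JT, Theorem 1.1] later proved a version for the fibres of a polynomial, again by stratifying and slicing. Dutertre and Grandjean [DG] proved a real analogue of part of (a)⇒(b): equisingularity at infinity implies continuity of the total curvature. I know of no proof of the full equivalence other than by the original method.

### What is new

The contribution is the proof, through the intermediate condition (c). Section 3 proves (a)⇔(c) and Section 4 proves (b)⇔(c). We never need to know whether a slice of the family is equisingular, so there is no induction. All the $\gamma^i$, including the degree, are treated together.

Apart from the definitions, nothing is taken from the papers above. We use elementary dimension theory and three textbook facts:

1. Normalization is a finite map, and a normal variety is smooth in codimension one. A rational function on a normal variety is regular at a point if it has no pole along any prime divisor through that point.
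2. A morphism of complex varieties with finite fibres is an immersion at a general point.
3. A nonconstant rational function on a smooth irreducible projective curve takes every value equally often, counted with multiplicity.

Several ideas have precedents. Testing an inequality on the divisors of a normalized blow-up is the method of Teissier's principle of specialization of integral dependence [Te]. The isotropy argument in Lemma 1 is of a kind standard in conormal geometry [HMS]. The orthogonality relation $g=0$ in that lemma has a real counterpart in [DG], where it prevents curvature from accumulating at infinity. Lemma 2(i) is Kleiman's dimension count [K], applied orbit by orbit. For relations between affine polar degrees and conormal varieties, see [SchT] and [MRWW].

## 2. The definitions

### Equisingularity at infinity

Let $p$ be a point at infinity of $\overline X\subset\mathbb C\times\mathbb P^n$ with $t(p)=c$. After renumbering the variables, $p$ lies in the chart with coordinates
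$$t,\qquad y_0=1/x_n,\qquad y_j=x_j/x_n\quad(1\le j<n).$$
Put $y_n=1$. All sums over $j$ below start at $j=1$.

The space $\mathfrak C(p)$ of *characteristic covectors* consists of the limits at $p$ of covectors conormal to the level sets of $y_0|_X$, taken at smooth points of $X$ where $y_0|_X$ is a submersion. The family is *$t$-equisingular at infinity at $c$* if $dt\notin\mathfrak C(p)$ for every such $p$. This is the form of the definition stated and used for the projective compactification in [T, §4]; see also [JT, §2.2].

Substituting $x_j=y_j/y_0$ gives
$$y_0\,dF=y_0F_t\,dt+\sum_{j<n}F_j\,dy_j-\Big(\sum_{j\le n}y_jF_j\Big)\frac{dy_0}{y_0}.\tag{1}$$
By (H), $dF\neq0$ on $X$ near $p$. So the conormal spaces in question are spanned by $dy_0$ and
$$\omega=y_0F_t\,dt+\sum_{j<n}F_j\,dy_j,$$
at the points where $\omega\ne0$. Hence $dt\notin\mathfrak C(p)$ if and only if there is a constant $A$ such that
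$$|y_0F_t|\le A\sum_{j<n}|F_j|\quad\text{on $X$ near $p$}.\tag{2}$$
Indeed, if (2) fails, then $\omega/(y_0F_t)\to dt$ along some sequence tending to $p$. If (2) holds, the same inequality holds between the coefficients of every limit covector, and this excludes $dt$. Inequality (2) is also the integral dependence condition of [T, Remark 2.9].

### The polar invariants

Choose affine coordinates on $\mathbb C^n$. For $1\le k\le n$ put
$$P_k=\{(t,x)\in X:\ x_1=\dots=x_{k-1}=0,\ \ F_{k+1}=\dots=F_n=0\}.$$

For $k<n$, let $\Gamma_k$ be the polar locus of $(x_k,t)$ on the slice $X\cap\{x_1=\dots=x_{k-1}=0\}$. By [T, Definition 3.1], this is the closure of
$$\operatorname{Sing}(x_k,t)\setminus(\operatorname{Sing}x_k\cup\operatorname{Sing}t).$$
There the critical loci are taken on the strata of a stratification whose top stratum is the smooth part of the slice. For $k=n$, let $\Gamma_n$ be the divisor of $F(t,0,\dots,0,x_n)$ in the $(t,x_n)$-plane.

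The other strata play no role for us. We use only that $\Gamma_k$ is an algebraic set, with positive multiplicities on its components, such that
$$P_k\cap\{F_tF_k\ne0\}\ \subset\ \Gamma_k\ \subset\ P_k.\tag{3}$$
This is clear for $k=n$. Let $k<n$. At a point of the slice outside $P_k$, the slice is smooth and $(x_k,t)$ is a submersion. At a point of $P_k$ with $F_tF_k\neq0$, the slice is smooth with tangent space $F_t\,dt+F_k\,dx_k=0$, on which $dt$ and $dx_k$ are nonzero and proportional. This proves (3).

The invariants of [T, Definition 3.3] are the total intersection numbers
$$\gamma^{n-k}(X_\tau)=\Gamma_k\cdot\{t=\tau\}$$
in $\mathbb C\times\mathbb C^n$, computed in generic coordinates. For $k=n$ this gives $\gamma^0(X_\tau)=\deg X_\tau$. Here *generic* means in a dense Zariski-open set of coordinate systems, which may depend on $\tau$. We check in §4 that these intersections are finite.

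### Two observations

Identify $X^\circ$ with its graph, a dense open subset of $N$. Every component of $N$ has dimension $n$. No component lies in $N_\infty$. None lies in a fibre of $t$ either, because $t$ is a submersion on $X^\circ$. So $N_\infty$ and each $N_\tau$ have dimension at most $n-1$. Since $N_\infty$ has finitely many components,
$$\dim B_\tau\le n-2\quad\text{for all but finitely many }\tau.\tag{4}$$

Also, by (H), the sets $N\setminus N_\infty$ and $X^\circ$ coincide near $B_\tau$ for every $\tau\in D$.

Throughout, a set of negative dimension is empty.

## 3. Proof that (a) is equivalent to (c)

Let $\nu:\widetilde N\to N$ be the normalization. Call the irreducible components of $\nu^{-1}(N_\infty)$ the *divisors at infinity*. They have dimension $n-1$. Since $\nu$ is finite, **(c) fails exactly when $t\equiv c$ on some divisor at infinity.**

Work over a chart $\{z_n\ne0,\ \xi_m\ne0\}$ and scale $\xi$ so that $\xi_m=1$. Then $t$, the $y_j$ and the $\xi_j$ are regular functions on this part of $\widetilde N$, and $\xi_j=F_j/F_m$ on $X^\circ$. Put
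$$h=\frac{y_0F_t}{F_m},\qquad g=\sum_{j\le n}y_j\xi_j .$$
The function $g$ is regular. The function $h$ is rational, and regular on $X^\circ$. Since $dF$ restricts to zero on $X^\circ$, dividing (1) by $F_m$ gives the key identity
$$h\,dt+\sum_{j<n}\xi_j\,dy_j=g\,\frac{dy_0}{y_0}.\tag{5}$$

**Lemma 1.** *Let $E$ be a divisor at infinity that meets the chart. Then $h$ has a pole along $E$ if and only if $t$ is constant on $E$. If $h$ has no pole along $E$, then $g$ vanishes on $E$.*

*Proof.* Near a general point of $E$, the variety $\widetilde N$ is smooth. It has local analytic coordinates $(s,w_1,\dots,w_{n-1})$ with $E=\{s=0\}$ and $y_0=s^a$ for some $a\ge1$. The right side of (5) is then $a(g/s)\,ds$.

Suppose $t$ is not constant on $E$. Then we may take $w_1=t$. Evaluating (5) on $\partial/\partial w_1$ gives
$$h=-\sum_{j<n}\xi_j\,\frac{\partial y_j}{\partial w_1},$$
so $h$ has no pole along $E$.

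Conversely, suppose $h$ has no pole along $E$. Then the left side of (5) is holomorphic near our general point, so $g/s$ is holomorphic. Thus $g$ vanishes on $E$, and the right side of (5) restricts to the zero form on $E$.

Assume for a contradiction that $t$ is also constant on $E$. Then on $E$ we have
$$\sum_{j\le n}\xi_jy_j=0,\qquad\sum_{j\le n}\xi_j\,dy_j=0.\tag{6}$$
Write $y=(y_1,\dots,y_n)$. Since $\nu$ is finite and $t,y_0$ are constant on $E$, the map $(y,\xi)$ has finite fibres on $E$. It is therefore an immersion on a nonempty smooth open set $E'\subset E$. As $y_n=\xi_m=1$, the map
$$\mathbb C^*\times\mathbb C^*\times E'\to\mathbb C^{2n},\qquad(\alpha,\beta,e)\mapsto(u,v)=(\alpha\,y(e),\ \beta\,\xi(e))$$
is also an immersion. By (6), it pulls $\sum v_j\,du_j$ back to zero. So the nondegenerate form $\sum dv_j\wedge du_j$ vanishes on a linear subspace of $\mathbb C^{2n}$ of dimension $n+1$. This is impossible. ∎

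**(c)⇒(a).** Assume (c), and suppose that (2) fails at some $p$. Then there are points $p_i\in X^\circ$ tending to $p$ at which
$$|y_0F_t|>i\sum_{j<n}|F_j|.$$
The map $\widetilde N\to\mathbb C\times\mathbb P^n$ is proper, so we may assume that the $p_i$ converge to a point $q\in\widetilde N$. Choose $m$ with $\xi_m(q)\neq0$. For large $i$, dividing by $|F_m|$ gives
$$|h(p_i)|>i\sum_{j<n}|\xi_j(p_i)|.\tag{7}$$

By (c), $t$ is nonconstant on every divisor at infinity through $q$. By Lemma 1, $h$ has no pole along any of them. By (H), $h$ is regular near $q$ outside these divisors. Since $\widetilde N$ is normal, $h$ is regular at $q$.

Lemma 1 also gives $g(q)=0$, that is, $\xi_n=-\sum_{j<n}y_j\xi_j$ at $q$. As $\xi(q)\ne0$, it follows that $\sum_{j<n}|\xi_j(q)|>0$. So the left side of (7) is bounded and the right side tends to infinity, a contradiction.

**(a)⇒(c).** If (c) fails, take a divisor at infinity $E$ on which $t\equiv c$, and a chart that meets it. By Lemma 1, $|h|\to\infty$ as we approach a general point $q\in E$ from $X^\circ$, while the $\xi_j$ stay bounded. Equivalently,
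$$\frac{|F_t|}{\|x\|\,\|(F_1,\dots,F_n)\|}\to\infty .$$
So (2) fails at the image of $q$ in $\overline X$, in every chart containing that point. ∎

## 4. Proof that (b) is equivalent to (c)

Given affine coordinates, put
$$S_k=\{z_1=\dots=z_{k-1}=0,\ \ \xi_{k+1}=\dots=\xi_n=0\}\subset Q\qquad(1\le k\le n).$$
Each $S_k$ is a product of two linear spaces. It has codimension $n-1$ and is cut out by $n-1$ equations. For $Z\subset\mathbb C\times Q$, we abbreviate $Z\cap(\mathbb C\times S_k)$ to $Z\cap S_k$. Then
$$X^\circ\cap S_k=X^\circ\cap P_k .$$

**Lemma 2.**

- (i) *Let $Z\subset\mathbb C\times Q$ be a fixed algebraic set. In generic coordinates, $\dim(Z\cap S_k)\le\dim Z-(n-1)$ for all $k$.*
- (ii) *In any coordinates, a closed algebraic set $Z\subset Q$ of dimension $n-1$ meets some $S_k$.*

*Proof.* (i) The affine group $G$ of $\mathbb C^n$ acts on $Q$. Changing coordinates replaces $S_k$ by a translate $\phi S_k$, with $\phi\in G$. The orbits of $G$ are
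$$\{z_0\ne0\},\qquad\Big\{z_0=0,\ \sum z_j\xi_j\neq0\Big\},\qquad\Big\{z_0=0,\ \sum z_j\xi_j=0\Big\}.$$
They have codimensions $0,1,2$ in $Q$; the last is absent if $n=1$. On $S_k$ we have $\sum z_j\xi_j=z_k\xi_k$, so their intersections with $S_k$ also have codimensions $0,1,2$ in $S_k$. Thus $S_k$ meets each orbit in codimension $n-1$.

It follows that, for every $q\in Q$, the set $\{\phi\in G:\phi^{-1}q\in S_k\}$ has codimension $n-1$ in $G$. Hence
$$\dim\{((t,q),\phi)\in Z\times G:\ q\in\phi S_k\}\le\dim Z+\dim G-(n-1).$$
Taking the generic fibre over $G$ proves (i).

(ii) The $n-1$ bilinear forms
$$b_r=\sum_{j=1}^{n-r}z_j\,\xi_{j+r}\qquad(1\le r\le n-1)$$
define hyperplane sections of $Q$ in its Segre embedding. So they have a common zero $(z,\xi)\in Z$. Let $k$ be the largest index with $\xi_k\ne0$. If $z_j\neq0$ for some $1\le j<k$, then the least such $j$ gives $b_{k-j}=z_j\xi_k\ne0$, a contradiction. Hence $(z,\xi)\in S_k$. ∎

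By (4), the equivalence of (b) and (c) follows from the next statement.

**Proposition.** *Let $\tau\in D$ satisfy $\dim B_\tau\le n-2$. Then $\gamma^i(X_c)\le\gamma^i(X_\tau)$ for all $i$. Equality holds for all $i$ if and only if $\dim B_c\le n-2$.*

*Proof.* Choose coordinates that compute both $\gamma^*(X_c)$ and $\gamma^*(X_\tau)$. Require also that Lemma 2(i) hold for $N,N_c,N_\tau,B_c,B_\tau$, and for one more coordinate-independent set $Z$ defined in Step 3.

Over $D$, the fibres of $X\setminus X^\circ$ are compact affine algebraic sets, hence finite. Together with Lemma 2(i), this shows that $P_k$ has dimension at most one over $D$ and has finite fibres over $c$ and $\tau$. So the intersection numbers are defined, and only curves on which $t$ is nonconstant contribute to them.

*Step 1: intersection points are lost only at infinity.* Let $C\subset\mathbb C\times\mathbb C^n$ be an irreducible curve on which $t$ is nonconstant. Say that $C$ *escapes over $\sigma$* if it contains a sequence with $t\to\sigma$ and $\|x\|\to\infty$.

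Let $d$ be the degree of $t$ on the smooth projective model of $C$. The number $C\cdot\{t=\sigma\}$ counts, with multiplicity, the zeros of $t-\sigma$ on this model at which $x$ is finite. Therefore
$$C\cdot\{t=\sigma\}\le d,\quad\text{with strict inequality exactly when $C$ escapes over }\sigma.\tag{8}$$

*Step 2: if $\sigma\in\{c,\tau\}$ and $\dim B_\sigma\le n-2$, then no component of any $\Gamma_k$ escapes over $\sigma$.* By (3) and (H), an escaping sequence would eventually lie in $X^\circ\cap S_k$. Since $Q$ is compact, it would accumulate at a point of $B_\sigma\cap S_k$. This set is empty by Lemma 2(i).

Summing (8) over the components of $\Gamma_k$ now gives the inequalities of the proposition. It also gives equality when $\dim B_c\le n-2$.

*Step 3: if $\dim B_c=n-1$, then a component of some $\Gamma_k$ escapes over $c$.* Take a divisor at infinity $E$ on which $t\equiv c$. Let $N'$ be the component of $N$ whose normalization contains $E$. By Lemma 1, $h$ has a pole along $E$, so $F_t$ is not identically zero on $N'\cap X^\circ$. Thus
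$$Z=N'\setminus\{(t,x)\in X^\circ:\ t\ne c,\ F_t\ne0\}$$
is a proper closed subset of $N'$. By Lemma 2(i), each $Z\cap S_k$ is finite.

By Lemma 2(ii), there is a point $q\in\nu(E)\cap S_k$ for some $k$. Since $\dim N'=n$ and $S_k$ is cut out by $n-1$ equations, $N'\cap S_k$ contains an irreducible curve $C$ through $q$.

All but finitely many points of $C$ lie outside $Z$. These points belong to $P_k$ and satisfy $t\neq c$ and $F_t\ne0$. As $t(q)=c$, the function $t$ is nonconstant on $C$. On $C\setminus Z$ the identity $dF=0$ reads
$$F_t\,dt+F_k\,dx_k=0,$$
so $F_k$ is not identically zero there either. By (3), the closure of $C\setminus Z$ in $\mathbb C\times\mathbb C^n$ is a component of $\Gamma_k$. It escapes over $c$, because $C\setminus Z$ accumulates at $q\in B_c$.

By (8) and Step 2, we conclude that $\gamma^{n-k}(X_c)<\gamma^{n-k}(X_\tau)$. ∎

This completes the proof of the Theorem.

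**Remark.** We sliced by generic affine hyperplanes, as in the proof of [T, Theorem 3.6]. The Theorem also holds if the hyperplanes are required to pass through the origin, as in [T, Example 3.8]. In Lemma 2(i), replace $G$ by $GL_n(\mathbb C)$ and remove $\{x=0\}$ from $Q$. The orbits are then distinguished by whether $z_0$ vanishes and whether $\sum z_j\xi_j$ vanishes, and $S_k$ still meets each orbit in codimension $n-1$. The removed part of $P_k$ lies on the line $\{x=0\}$, which never escapes, so the rest of the proof is unchanged.
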